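# A short proof of the deformation theorem for Dirac–Jacobi structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tortorella proved that the deformations of a Dirac–Jacobi structure are governed by a cubic $L_\infty$ algebra which, up to canonical isomorphism, does not depend on the Lagrangian complement used to define it. We give an elementary proof of the full theorem. Sections of the ambient Courant–Jacobi algebroid are represented by coderivations, and the $L_\infty$ structure is characterized as the unique solution of Cartan's formula. The Jacobi identities, the independence of the complement and the Maurer–Cartan equation each follow in a few lines. The proof uses no graded contact geometry, no theorem on higher derived brackets and no spinors.

## 1. The theorem

A *Courant–Jacobi algebroid* [G, T] over a manifold $M$ consists of a vector bundle $E$, a line bundle $L$, and the following data:

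- a nondegenerate symmetric pairing $\langle\,,\rangle\colon E\otimes E\to L$;
- an $\mathbb R$-bilinear operation $\circ$ on $\Gamma(E)$;
- a $C^\infty(M)$-linear map $u\mapsto\nabla_u$ from $\Gamma(E)$ to the derivations of $L$.

With $T(u,v,w)=\langle u\circ v,w\rangle$, the axioms are

$$u\circ(v\circ w)=(u\circ v)\circ w+v\circ(u\circ w),\tag{1}$$

$$T(u,v,w)+T(u,w,v)=\nabla_u\langle v,w\rangle,\qquad T(u,v,w)+T(v,u,w)=\nabla_w\langle u,v\rangle.\tag{2}$$

The identities (2) are the polarized form of the two compatibility axioms in [T].

Let $A=A^\perp$ be a Lagrangian subbundle. By (2), the restriction $\Upsilon_A=T|_A$ is skew. It is tensorial in its last argument, so it is an $L$-valued 3-form. It vanishes exactly when $\Gamma(A)$ is closed under $\circ$, that is, when $A$ is a *Dirac–Jacobi structure*. Put

$$\Omega=\Gamma(\wedge^\bullet A^*),\qquad V=\Gamma(\wedge^\bullet A^*\otimes L)[2].$$

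Thus $p$-forms have degree $p-2$ in $V$, and $V^{-2}=\Gamma(L)$. For $u\in\Gamma(E)$ put $u^\flat=\langle u,\cdot\rangle|_A\in V^{-1}$. Given a Lagrangian complement $B$ of $A$, we identify $\Gamma(B)$ with $V^{-1}$ by $\flat$. The letters $a,b,\lambda$ denote sections of $A,B,L$, and $\alpha,\beta,\gamma$ denote homogeneous elements of $V$.

A *derivation* of $V$ is a homogeneous linear map $\delta\colon V\to V$ such that, for some graded derivation $\sigma$ of $\Omega$,

$$\delta(\omega\alpha)=\sigma(\omega)\alpha+(-1)^{|\delta||\omega|}\omega\,\delta\alpha\qquad(\omega\in\Omega).$$

A *multiderivation* of arity $k$ is a graded symmetric map $S^kV\to V$ which is a derivation in its last argument. In arity $0$ this means an element of $V$.

The splitting $E=A\oplus B$ determines three familiar operations.

- The de Rham operator $d_{A,L}$ is the derivation with $(d_{A,L}\lambda)(a)=\nabla_a\lambda$ and
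$$(d_{A,L}b)(a,a')=\nabla_a\langle b,a'\rangle-\nabla_{a'}\langle b,a\rangle-\langle b,a\circ a'\rangle.$$
- The Gerstenhaber–Jacobi bracket $[\,,]_B$ is the graded skew biderivation of $V[-1]$ with $[b,b']_B=(b\circ b')^\flat$ and $[b,\lambda]_B=\nabla_b\lambda$.
- Contraction with $\Upsilon_B$ is given, in a local trivialization of $L$ and dual frames $a_i,b^i$ of $A,B$, by
$$(\alpha^\sharp\wedge\beta^\sharp\wedge\gamma^\sharp)\Upsilon_B=\sum_{i,j,k}T(b^i,b^j,b^k)\,\iota_{a_i}\alpha\wedge\iota_{a_j}\beta\wedge\iota_{a_k}\gamma.$$

As in [T], we work with $L_\infty[1]$ algebras, whose brackets are graded symmetric of degree $1$.

**Theorem.** *Let $E=A\oplus B$ be a splitting of a Courant–Jacobi algebroid into Lagrangian subbundles.*

**(A)** *The multiderivations*

$$\begin{gathered}m_0=\Upsilon_A,\qquad m_1=d_{A,L},\qquad m_2(\alpha,\beta)=(-1)^{|\alpha|}[\alpha,\beta]_B,\\ m_3(\alpha,\beta,\gamma)=-(-1)^{|\beta|}(\alpha^\sharp\wedge\beta^\sharp\wedge\gamma^\sharp)\Upsilon_B\end{gathered}\tag{3}$$

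*form a curved $L_\infty[1]$ structure $m^B$ on $V$. For a fixed pairing and splitting, $(\circ,\nabla)\mapsto m^B$ is a bijection from Courant–Jacobi structures to curved $L_\infty[1]$ structures whose brackets are multiderivations.*

**(B)** *If $A$ is Dirac–Jacobi, then $m^B$ is an uncurved cubic $L_\infty[1]$ structure on the de Rham complex $(V,d_{A,L})$. The bracket $m_3$ vanishes if and only if $B$ is Dirac–Jacobi.*

**(C)** *Any two Lagrangian complements $B_0,B_1$ of $A$ determine a canonical $L_\infty[1]$ isomorphism $\Phi_{10}\colon(V,m^{B_0})\to(V,m^{B_1})$ with linear part the identity. For three complements, $\Phi_{21}\Phi_{10}=\Phi_{20}$.*

**(D)** *The map $\eta\mapsto\operatorname{Gr}(\eta)=\{a+\iota_a\eta:a\in A\}$ is a bijection from the 2-forms $\eta\in V^0$ satisfying*

$$m_0+m_1(\eta)+\tfrac12m_2(\eta,\eta)+\tfrac16m_3(\eta,\eta,\eta)=0\tag{4}$$

*to the Dirac–Jacobi structures complementary to $B$.*

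## 2. Previous proofs and what is new

For Dirac structures in Courant algebroids, (D) is due to Liu, Weinstein and Xu [LWX] when $A$ and $B$ are both Dirac. The cubic theory for a general complement is due to Roytenberg [R], Keller–Waldmann [KW] and Frégier–Zambon [FZ]. Gualtieri, Matviichuk and Scott [GMS] proved (C) for exact Courant algebroids, using pure spinors and the $BV_\infty$ formalism. Antunes and Nunes da Costa [AN] proved the bijection in (A) for Courant algebroids, using the Poisson bracket of $T^*[2]A[1]$.

The Dirac–Jacobi theorem is Tortorella's: it is Theorems A–D of [T], made precise in Theorems 4.6, 5.3, 5.5 and 5.7 there. To my knowledge, his is the only previous proof in this generality. It is also the proof followed in [GTZ] for arbitrary Courant algebroids. It has four stages:

1. Develop the graded contact geometry of $J^1[2]L_A$, including its Jacobi bracket, its double vector bundle structure and a contact Legendre transform.
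2. Encode $(\circ,\nabla)$ in a Hamiltonian $\Theta$ on that space.
3. Turn $\Theta$ into an $L_\infty$ structure by Voronov's theorem on higher derived brackets [V1].
4. Turn a Hamiltonian flow into an $L_\infty$ isomorphism by the Cattaneo–Schätz theorem [CS].

**What is new is a proof without stages 1, 3 and 4.** We work from the start with coderivations of the symmetric coalgebra $SV$. A section $u=a+b$ of $E$ gives the coderivation $\hat u=\iota_a-b$, with one term of arity $1$ and one of arity $0$. In place of stage 2, we show that Cartan's formula

$$[[m,\hat u],\hat v]=\widehat{u\circ v}\qquad(u,v\in\Gamma(E))\tag{$*$}$$

has exactly one solution $m$ of degree $1$ made of multiderivations. This solution is itself the $L_\infty$ structure. A change of complement conjugates all the $\hat u$ by one coalgebra automorphism, and by uniqueness that automorphism is the required $L_\infty$ isomorphism.

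The same argument gives three small additions to [T]: surjectivity in (A), which is stated without proof in [T, Remark 4.7]; the composition law in (C); and parts (C) and (D) for non-involutive $A$.

Several ingredients are known, and we prove what we need of them. The Lie algebra of multiderivations of a graded line bundle appears in [LTV]. Voronov [V2] represents Hamiltonians by vector fields on a space of functions, which is the same point of view. The derived bracket calculation in Lemma 3(c) is the usual one [KS]. The twisting argument for (D) follows [R, FZ, T]. Up to sign conventions, the generator $N$ in the proof of (C) is the one in [GMS, T, GTZ].

If $A=0$ the theorem is trivial, so we assume that $A$ has positive rank.

## 3. Multiderivations

We recall the coalgebra definition of $L_\infty$ algebras (see [GMS, §2.3]). A coderivation $X$ of $SV=\bigoplus_{k\ge0}S^kV$ is the same as a family of maps $X_k\colon S^kV\to V$. A curved $L_\infty[1]$ structure is a coderivation $m$ of degree $1$ with $m^2=0$. An isomorphism is a coalgebra isomorphism which fixes $1$ and intertwines the structures.

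We need three elementary properties of the graded commutator of coderivations:

- it takes arities $k$ and $l$ to arity $k+l-1$;
- in arity $1$ it is the graded commutator of linear maps;
- for $\alpha\in V$, viewed in arity $0$, one has $[X,\alpha]=X(\alpha,\cdot,\dots,\cdot)$.

Let $\mathfrak g=\bigoplus_d\mathfrak g^d$ be the span of the multiderivations inside the coderivations, graded by degree. It does not depend on $B$. By the Leibniz rule, multiderivations are local operators, so they can be restricted to open sets and glued.

**Lemma 1.** (a) *The space $\mathfrak g$ is closed under the commutator.*

(b) *A multiderivation is determined by its values on $V^{-2}\oplus V^{-1}$. Elements of $\mathfrak g^d$ have only components of arity at most $d+2$.*

*Proof.* (a) Let $X,Y$ be multiderivations of arities $k,l$. The claim is clear if $k=0$ or $l=0$. If $k=l=1$, it says that a commutator of derivations is a derivation. Otherwise $[X,Y]$ has arity at least $2$, so it suffices to show that every $[[X,Y],\alpha]$ is a multiderivation. This follows by induction on $k+l$ from

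$$[[X,Y],\alpha]=[X,[Y,\alpha]]\pm[[X,\alpha],Y].$$

(b) Suppose a derivation $\delta$ vanishes on $V^{-2}\oplus V^{-1}$. Then $\sigma(\omega)\lambda=0$ for all $\lambda$ and all $\omega$ of degree at most $1$. Such $\omega$ generate $\Omega$, so $\sigma=0$. Since $\Gamma(L)$ generates $V$, also $\delta=0$. For multiderivations, apply this to one argument at a time.

A map of degree $d$ sends $k$ elements of negative degree to degree at most $d-k$. Since $V$ vanishes below degree $-2$, the bound on arity follows. ∎

In particular, $\mathfrak g^{-2}=\Gamma(L)$ and $\mathfrak g^d=0$ for $d<-2$. Let $\operatorname{pr}\colon E\to A$ be the projection along $B$, and define

$$\hat u=\iota_{\operatorname{pr}u}-u^\flat\in\mathfrak g^{-1}.$$

Since $[\iota_a-b,\iota_{a'}-b']=-b'(a)-b(a')$, we have

$$[\hat u,\hat v]=-\langle u,v\rangle.\tag{5}$$

**Lemma 2.** (a) *The map $u\mapsto\hat u$ is a bijection $\Gamma(E)\to\mathfrak g^{-1}$.*

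(b) *If $X\in\mathfrak g^d$ with $d\ge-1$ commutes with every $\hat u$, then $X=0$.*

*Proof.* (a) Injectivity is clear. By Lemma 1(b), an element of $\mathfrak g^{-1}$ is a 1-form plus a derivation $\delta$ of degree $-1$. For degree reasons, $\delta$ kills $V^{-2}$ and is $C^\infty(M)$-linear. On $V^{-1}$ it is therefore a bundle map $A^*\otimes L\to L$. As $L$ has rank one, this map is some $\iota_a$. Hence $\delta=\iota_a$ by Lemma 1(b).

(b) Every section of $L$ is locally a pairing $\langle u,v\rangle$, so by (5) $X$ commutes with $V^{-2}$. It also commutes with $V^{-1}$, since $\hat b=-b$. Thus each $X_k$ with $k\ge1$ vanishes on $V^{-2}\oplus V^{-1}$, and so is zero. What remains is a form $X_0$ of positive form degree which is killed by every $\iota_a$. It is zero too. ∎

## 4. Cartan's formula

For $X\in\mathfrak g^1$, Lemma 2(a) lets us define $\circ_X$ and $\nabla^X$ by

$$\widehat{u\circ_Xv}=[[X,\hat u],\hat v],\qquad \nabla^X_u\lambda=[[X,\hat u],\lambda]=[[X,\lambda],\hat u].$$

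The two expressions for $\nabla^X$ agree because $[\hat u,\lambda]=0$. The first shows that $\nabla^X_u$ is a derivation of $L$. The second shows that it is $C^\infty(M)$-linear in $u$, by (5), since $[X,\lambda]=\hat z$ for some $z$. Again by (5),

$$T_X(u,v,w):=\langle u\circ_Xv,w\rangle=-[[[X,\hat u],\hat v],\hat w].\tag{6}$$

**Lemma 3.** *Let $X\in\mathfrak g^1$.*

(a) *The pair $(\circ_X,\nabla^X)$ satisfies (2).*

(b) *The values of $X$ on $V^{-2}\oplus V^{-1}$ are*

$$\begin{aligned}X_0(a,a',a'')&=T_X(a,a',a''),\\ X_1(b)(a,a')&=-T_X(b,a,a'),&\qquad X_1(\lambda)(a)&=\nabla^X_a\lambda,\\ X_2(b,b')(a)&=-T_X(b,b',a),& X_2(\lambda,b)&=-\nabla^X_b\lambda,\\ X_3(b,b',b'')&=T_X(b,b',b'').\end{aligned}\tag{7}$$

*Up to symmetry, all other values on $V^{-2}\oplus V^{-1}$ vanish for degree reasons.*

(c) *The operation $\circ_X$ satisfies (1) if and only if $X^2=0$.*

*Proof.* (a) For any $Y$, the Jacobi identity and (5) give

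$$[[Y,\hat v],\hat w]+[[Y,\hat w],\hat v]=-[Y,\langle v,w\rangle].$$

Taking $Y=[X,\hat u]$ gives the first identity in (2). Taking $Y=X$ and then bracketing with $\hat u$ gives the second.

(b) Take arity $0$ components in (6) and in $\nabla^X_u\lambda=[[X,\lambda],\hat u]$, using

$$[Y,\hat b]=-Y(b,\cdot,\dots,\cdot),\qquad [Y,\hat a]_0=-(-1)^{|Y|}\iota_aY_0.$$

In (6), each $b$ contributes a minus sign, and an $a$ in the first, second or third place contributes $+$, $-$ or $+$ respectively. This gives (7).

(c) Write $\circ$ for $\circ_X$. Put $\mathcal L_u=[X,\hat u]$ and $R=X^2=\frac12[X,X]\in\mathfrak g^2$. Applying $[X,\cdot]$ to $[\mathcal L_u,\hat v]=\widehat{u\circ v}$ gives

$$[[R,\hat u],\hat v]=\mathcal L_{u\circ v}-[\mathcal L_u,\mathcal L_v].$$

Hence $[[[R,\hat u],\hat v],\hat w]=\hat z$, where

$$z=(u\circ v)\circ w-u\circ(v\circ w)+v\circ(u\circ w).$$

If $R=0$, then $z=0$. If $z=0$ for all $u,v,w$, three applications of Lemma 2(b) give $R=0$. ∎

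**Lemma 4.** *Suppose $(\circ,\nabla)$ satisfies (2). Then $(*)$ has a unique solution $m\in\mathfrak g^1$, and $\nabla^m=\nabla$.*

*Proof.* Two applications of Lemma 2(b) give uniqueness. Since $T$ is tensorial in its last argument, (2) shows that it is local in all three. Local solutions glue by uniqueness. So we may assume that $M$ has coordinates $x^i$, that $A^*$ has a frame $\xi^j$, and that $L$ is trivial. Then $V=\Omega[2]$.

*Construction.* Let $G\subset V$ be the real span of the elements $1,x^i,\xi^j$, which we list as $g_\nu$. Define degree $1$ maps $c_k\colon S^kG\to V$ by the right sides of (7), with $T,\nabla$ in place of $T_X,\nabla^X$. By (2), $T$ is skew in adjacent arguments taken from the same Lagrangian subbundle. So these expressions are forms in the $a$'s and are skew in the $b$'s, as required.

To extend $c_k$ to $V$, consider the following derivations of $V$:

$$\mathrm{id}-\sum_i x^i\frac{\partial}{\partial x^i}-\sum_j\xi^j\frac{\partial}{\partial\xi^j},\qquad\frac{\partial}{\partial x^i},\qquad\frac{\partial}{\partial\xi^j}.$$

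List them as $D^\nu$, so that $D^\nu g_\kappa=\delta^\nu_\kappa$. Put $J\alpha=\sum_\nu g_\nu\otimes D^\nu\alpha\in G\otimes\Omega$; this is the first-order Taylor polynomial of $\alpha$. Extend $c_k$ to $G\otimes\Omega$ by graded $\Omega$-multilinearity, and set

$$m_k(\alpha_1,\dots,\alpha_k)=c_k(J\alpha_1,\dots,J\alpha_k).$$

This map is graded symmetric. In its last argument it is an $\Omega$-linear combination of the $D^\nu$, hence a derivation. It agrees with $c_k$ on $G$, because $Jg=g\otimes1$ for $g\in G$. Let $m=m_0+m_1+m_2+m_3\in\mathfrak g^1$.

*Verification.* Compare the definition of $c_k$ with (7) for $X=m$. The right column shows that $\nabla^m_u$ and $\nabla_u$ agree on $1$ and on each $x^i$, for $u$ in a frame of $E$. A derivation of $L$ is determined by these values, so $\nabla^m=\nabla$.

Now $T$ and $T_m$ satisfy (2) with the same right sides, so $T-T_m$ is totally skew. It is tensorial in its last argument, hence in all three. The left column of (7) shows that it vanishes on a frame of $A\oplus B$. Thus $T_m=T$, which is $(*)$. ∎

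## 5. Proof of the theorem

### Parts (A) and (B)

By Lemmas 3(a) and 4, the map $X\mapsto(\circ_X,\nabla^X)$ is a bijection from $\mathfrak g^1$ to the pairs satisfying (2). By Lemma 3(c), it matches curved $L_\infty[1]$ structures with Courant–Jacobi structures.

It remains to identify the solution $m$ of $(*)$ with (3). The operations in (3) are multiderivations: each is a derivation in its last argument, and the displayed signs make them graded symmetric. By Lemma 1(b), it suffices to compare their values with (7). Five of the six formulas are the definitions. The sixth follows from (2):

$$(d_{A,L}b)(a,a')=T(a,b,a')-\nabla_{a'}\langle a,b\rangle=-T(b,a,a').$$

This proves (A). Part (B) follows, since $m_0=\Upsilon_A$, and $m_3=0$ exactly when $\Upsilon_B=0$. ∎

### Part (C)

Let $\operatorname{pr}_i$ and $\hat u_i$ be defined using $B_i$. The map $\operatorname{pr}_0-\operatorname{pr}_1$ vanishes on $A$, so

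$$\operatorname{pr}_0u-\operatorname{pr}_1u=\epsilon(u^\flat)$$

for a unique bundle map $\epsilon\colon A^*\otimes L\to A$. This map is skew, because $B_1=\{b+\epsilon(b^\flat):b\in B_0\}$ is isotropic.

Locally, trivialize $L$ and write $\epsilon(\xi^i)=\sum_j\epsilon^{ij}a_j$ in dual frames. Since $\epsilon^{ij}=-\epsilon^{ji}$, the formula

$$N(\alpha,\beta)=-(-1)^{|\alpha|}\sum_{i,j}\epsilon^{ij}\,\iota_{a_i}\alpha\wedge\iota_{a_j}\beta$$

defines a multiderivation of arity $2$ and degree $0$. It satisfies $[N,\lambda]=0$ and $[N,u^\flat]=\iota_{\epsilon(u^\flat)}$. By Lemma 1(b) these identities determine $N$, so it is globally defined.

The coderivation $N$ shortens words in $SV$, so it is locally nilpotent. Hence $\Phi_{10}=e^N$ is a coalgebra automorphism. It fixes $1$ and has linear part the identity. Conjugation by $e^N$ is $e^{\operatorname{ad}N}$. On each $\mathfrak g^d$ this series is finite, because $\operatorname{ad}N$ raises arity, so the conjugation preserves $\mathfrak g$.

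The element $[N,\iota_a]$ has arity $2$ and degree $-1$, so it vanishes by Lemma 1(b). Therefore

$$e^N\hat u_0\,e^{-N}=\hat u_0-\iota_{\epsilon(u^\flat)}=\hat u_1.$$

Conjugating $(*)$ for $B_0$ now shows that $e^Nm^{B_0}e^{-N}$ solves $(*)$ for $B_1$. By uniqueness,

$$e^N\,m^{B_0}=m^{B_1}\,e^N.$$

So $\Phi_{10}$ is an $L_\infty[1]$ isomorphism.

For three complements, $\epsilon_{20}=\epsilon_{21}+\epsilon_{10}$, and so $N_{20}=N_{21}+N_{10}$. The commutator $[N_{21},N_{10}]$ has arity $3$ and degree $0$, so it vanishes by Lemma 1(b). Hence $\Phi_{20}=\Phi_{21}\Phi_{10}$. ∎

### Part (D)

The complements of $B$ are the graphs of bundle maps $A\to B\cong A^*\otimes L$. Such a graph is Lagrangian exactly when the map is $a\mapsto\iota_a\eta$ for a 2-form $\eta\in V^0$. Write $a_\eta=a+\iota_a\eta$.

The operator $[\,\cdot\,,\eta]$ is a degree $0$ derivation of $\mathfrak g$ which lowers arity. Its exponential $\tau$ is an automorphism of $\mathfrak g$ which fixes $V$ pointwise. Since $\tau(\iota_a)=\iota_a+\iota_a\eta$, we have

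$$\tau(\widehat{a_\eta})=\tau(\iota_a-\iota_a\eta)=\hat a.$$

Apply $\tau$ to (6) with $X=m$, and then use the first line of (7) with $X=\tau m$:

$$T(a_\eta,a'_\eta,a''_\eta)=T_{\tau m}(a,a',a'')=(\tau m)_0(a,a',a'').$$

Finally, $(\tau m)_0=\sum_k\frac1{k!}m_k(\eta,\dots,\eta)$ is the left side of (4). So (4) holds if and only if $\Upsilon_{\operatorname{Gr}(\eta)}=0$, that is, if and only if $\operatorname{Gr}(\eta)$ is Dirac–Jacobi. ∎

## References

[AN] P. Antunes, J. M. Nunes da Costa, *Split Courant algebroids as $L_\infty$-structures*, arXiv:1912.09791.

[CS] A. S. Cattaneo, F. Schätz, *Equivalences of higher derived brackets*, J. Pure Appl. Algebra 212 (2008); arXiv:0704.1403.

[FZ] Y. Frégier, M. Zambon, *Simultaneous deformations and Poisson geometry*, Compos. Math. 151 (2015).

[G] J. Grabowski, *Graded contact manifolds and contact Courant algebroids*, J. Geom. Phys. 68 (2013); arXiv:1112.0759.

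[GMS] M. Gualtieri, M. Matviichuk, G. Scott, *Deformation of Dirac structures via $L_\infty$ algebras*, Int. Math. Res. Not. (2020); arXiv:1702.08837.

[GTZ] S. Geudens, A. G. Tortorella, M. Zambon, *Deformations of symplectic foliations: algebraic aspects*, arXiv:2305.00501.

[KS] Y. Kosmann-Schwarzbach, *From Poisson algebras to Gerstenhaber algebras*, Ann. Inst. Fourier 46 (1996).

[KW] F. Keller, S. Waldmann, *Formal deformations of Dirac structures*, J. Geom. Phys. 57 (2007).

[LTV] H. V. Lê, A. G. Tortorella, L. Vitagliano, *Jacobi bundles and the BFV-complex*, arXiv:1601.04540.

[LWX] Z.-J. Liu, A. Weinstein, P. Xu, *Manin triples for Lie bialgebroids*, J. Differential Geom. 45 (1997).

[R] D. Roytenberg, *Quasi-Lie bialgebroids and twisted Poisson manifolds*, Lett. Math. Phys. 61 (2002); arXiv:math/0112152.

[T] A. G. Tortorella, *The deformation $L_\infty$ algebra of a Dirac–Jacobi structure*, arXiv:2111.07467.

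[V1] Th. Voronov, *Higher derived brackets and homotopy algebras*, J. Pure Appl. Algebra 202 (2005).

[V2] Th. Voronov, *"Nonlinear pullbacks" of functions and $L_\infty$-morphisms for homotopy Poisson structures*, arXiv:1409.6475.
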